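# Sharp minimax risk for the missing mass and for discovery probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The missing mass of a sample is the probability that the next observation belongs to a species not yet seen. Its minimax mean squared error was known to lie, asymptotically, between $0.570/n$ and $0.608/n$, the latter being the worst-case risk of the Good–Turing estimator. We prove that it equals
$$\frac{0.6080\ldots}{n}-\frac{0.8974\ldots}{n^{4/3}}+O(n^{-11/8}),$$
with both constants in closed form. Thus the Good–Turing estimator is minimax to first order but not to second order. An explicit correction, built from the Airy function, attains both terms. We also find the exact first-order minimax risk for the total probability of the species with any given frequency, both globally and locally. The lower bounds rest on conditional formulae for random partitions of product form.

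*Keywords:* Airy function, discovery probability, exchangeable random partitions, Good–Turing estimator, minimax risk, missing mass, species sampling.

## 1. Introduction

Let $p=(p_x)_{x\in\mathbb N}$ be a probability distribution, whose masses are read as the proportions of the species in a population. Let $X_1,\ldots,X_n$ be independent draws from $p$, and let $N_x$ be the number of draws equal to $x$. The ties in the sample induce a random partition $\Pi_n$ of $\{1,\ldots,n\}$, which has $M_{l,n}=\sum_x\mathbb 1\{N_x=l\}$ blocks of size $l\ge1$. For $l\ge0$, the *discovery probability*
$$D_{l,n}=\sum_x p_x\,\mathbb 1\{N_x=l\}$$
is the chance that a further draw belongs to a species observed exactly $l$ times. In particular, $D_{0,n}$ is the *missing mass*. We study the minimax risk
$$\mathcal R_{l,n}=\inf_{\hat D}\,\sup_p\,\mathbb E_p\big[(\hat D-D_{l,n})^2\big],\tag{1}$$
where the infimum is over all functions of the sample.

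### 1.1. The Good–Turing estimator

The classical estimator of $D_{l,n}$ is the one of Good and Turing [8],
$$\check D_{l,n}=\frac{(l+1)M_{l+1,n}}{n}.$$
For $l=0$, its mean squared error is of order at most $1/n$ [18], and its asymptotic normality was studied in [3].

The problem of evaluating (1) for $l=0$ was raised by Rajaraman, Thangaraj and Suresh [17]. They proved that $n\mathcal R_{0,n}$ lies asymptotically between $0.25$ and $0.6179$. Acharya, Bao, Kang and Sun [1] identified the worst-case risk of $\check D_{0,n}$ and derived a better lower bound from uniform populations of unknown size. Their result,
$$0.570\le\liminf_{n\to\infty} n\mathcal R_{0,n}\le\limsup_{n\to\infty} n\mathcal R_{0,n}\le0.608\ldots,\tag{2}$$
is the best we know of. It leaves open whether some estimator beats Good–Turing by a constant factor. The risk of $\check D_{0,n}$ on alphabets of given size is analysed in [20], and modified estimators are proposed in [14].

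Two other lines of work are close to ours. Polyanskiy and Wu [16] characterize minimax risks in related problems up to constant factors. Robbins and Zhang [19] and Zhang [21] prove that estimators of Good–Turing type are asymptotically efficient in mixture models whose latent rates are independent draws from a fixed law. Their principle, that a rich family of mixing laws yields a dense set of scores, also lies behind Theorem 1 below.

### 1.2. Random partitions of product form

Favaro, Lijoi and Prünster [4] computed the posterior moments of the numbers of "old" and "new" species with a given frequency under Gibbs-type priors [7]. Their key tool is the product form of the partition probabilities. Removing, adding or enlarging a block changes such a probability by an explicit factor, so posterior moments reduce to ratios of weights. For Bayesian estimators of discovery probabilities obtained in this way, and their relation with $\check D_{l,n}$, see [11, 5].

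We use the same device to bound (1) from below. In the Gibbs-type family one parameter fixes the weights of all block sizes, whereas we need to vary one or two weights separately. We therefore work with Poisson–Kingman partitions [15], which have product form given the latent variable of [9]. For these priors, the posterior mean of $D_{l,n}$ differs from $\check D_{l,n}$ by the conditional expectation of an explicit random variable. When this variable is close to a score, an integration by parts in the manner of the van Trees inequality [6] shows that the difference is small.

### 1.3. Aims and outline of the paper

Our first goal is to close the gap in (2). We show that the upper value is the correct one, and that $\check D_{l,n}$ is asymptotically minimax for every $l$, even locally. Our second goal is the next term of $\mathcal R_{0,n}$, which turns out to be negative and of order $n^{-4/3}$. The link between second-order minimaxity and the ground state of a differential operator goes back to Levit [10] and Bickel [2]. Here the operator is $-d^2/dx^2+x$ on the half-line.

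Section 2 contains the conditional formulae and the first-order result for general $l$. Section 3 makes the constants explicit and gives the second-order expansion for the missing mass. All proofs are in Section 4.

## 2. Estimation of discovery probabilities

### 2.1. Risk of the Good–Turing estimator

Write $P_j(\lambda)=e^{-\lambda}\lambda^j/j!$. The *profile* of $p$ at sample size $n$ is the probability measure $\nu_{n,p}=\sum_xp_x\delta_{np_x}$ on $[0,\infty)$. For any probability measure $\nu$ on $[0,\infty)$, set
$$q_j=q_j(\nu)=\int P_j\,d\nu,\qquad V_l(\nu)=(l+1)(q_l+q_{l+1})-q_l^2.$$
These functionals are continuous in the weak topology. For $l=0$, the next result is essentially known [3, 17, 1, 20].

**Proposition 1.** *For every $l\ge0$, uniformly in $p$,*
$$n\,\mathbb E_p\big[(\check D_{l,n}-D_{l,n})^2\big]=V_l(\nu_{n,p})+O(n^{-1}).$$

For a weakly open set $\mathcal U$ of probability measures on $[0,\infty)$, let $\mathcal R_{l,n}(\mathcal U)$ be defined as in (1), with the supremum restricted to those $p$ for which $\nu_{n,p}\in\mathcal U$.

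### 2.2. Conditional formulae

We now describe the priors used in the lower bounds.

**Definition 1.** Fix positive numbers $z_1,\ldots,z_J$, $\alpha_1,\ldots,\alpha_J$ and $\rho$. Let $k_1,\ldots,k_J$ be independent Poisson variables with means $\alpha_1,\ldots,\alpha_J$, and put $T=\rho+\sum_ik_iz_i$. The random population has $k_i$ species of proportion $z_i/T$, for each $i$. The remaining mass $\rho/T$ is *dust*: each observation falling in it forms a species of its own. The dust is counted in $D_{0,n}$, and the profile of the population is
$$\tilde\nu=\frac\rho T\,\delta_0+\sum_i\frac{k_iz_i}{T}\,\delta_{nz_i/T}.$$
Given the population, $U$ is a gamma variable with shape $n$ and rate $T$, independent of the sample. The parameters $\rho$ and $\alpha_i$ may depend on a random hyperparameter $t$.

For $j\ge1$ and $u>0$, define the weights
$$m_j(u)=\rho u\,\mathbb 1\{j=1\}+\sum_i\alpha_iP_j(uz_i).$$
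Set $Y_0=0$ and $Y_j=M_{j,n}/m_j(U)-1$ for $j\ge1$.

**Proposition 2.** *Let $\pi$ be a partition of $\{1,\ldots,n\}$ with $M_j$ blocks of size $j$. Given $t$, one has $\mathbb P[\Pi_n=\pi,\,U\in du]=F_\pi(u)\,du$, where*
$$F_\pi(u)=\frac{1}{u\,\Gamma(n)}\exp\Big\{-\sum_{j\ge1}m_j(u)\Big\}\prod_{j\ge1}\big(j!\,m_j(u)\big)^{M_j}.\tag{3}$$
*Moreover, for any law of $t$ and any $l\ge0$,*
$$n\big(\mathbb E[D_{l,n}\mid\Pi_n]-\check D_{l,n}\big)=\mathbb E[\Delta_l\mid\Pi_n],\qquad\Delta_l:=(l+1)\,m_{l+1}(U)\,(Y_l-Y_{l+1}).\tag{4}$$

The right-hand side of (4) measures how much any estimator can gain over Good–Turing. Throughout, $\|\cdot\|$ denotes the $L^2$ norm.

**Proposition 3.** *For every prior as in Definition 1 and every open set $\mathcal U$,*
$$n\mathcal R_{l,n}(\mathcal U)\ge\mathbb E[V_l(\tilde\nu)]-\frac1n\big\|\mathbb E[\Delta_l\mid\Pi_n]\big\|^2-n\,\mathbb P[\tilde\nu\notin\mathcal U]-\frac{C_l}{n},\tag{5}$$
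*where $C_l$ depends only on $l$.*

### 2.3. First-order minimax risk

**Theorem 1.** *For every $l\ge0$ and every nonempty open set $\mathcal U$,*
$$\lim_{n\to\infty}n\mathcal R_{l,n}(\mathcal U)=\sup_{\nu\in\mathcal U}V_l(\nu),$$
*and the limit is attained by $\check D_{l,n}$.*

Since $\mathcal U$ can be arbitrarily small, the risk in Proposition 1 cannot be improved uniformly over a neighbourhood of any profile. This includes the profiles of uniform populations.

## 3. Illustrations

### 3.1. The missing mass

#### 3.1.1. The leading constant

Let $\lambda_*=0.852605\ldots$ be the solution of $\lambda e^\lambda=2$, and put
$$y=e^{-\lambda_*}=\frac{\lambda_*}{2},\qquad V_*=y+y^2=0.608036\ldots$$
Introduce the function
$$c(\lambda)=y-(1+\lambda-\lambda_*)e^{-\lambda}=y\big\{1-(1+\lambda-\lambda_*)e^{-(\lambda-\lambda_*)}\big\}.$$
It is nonnegative and vanishes only at $\lambda_*$. On $[0,\infty)$ it is bounded above and below by positive multiples of $\min\{(\lambda-\lambda_*)^2,1\}$. Expanding the square gives
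$$V_0(\nu)=V_*-s(\nu)-(q_0-y)^2,\qquad s(\nu):=\int c\,d\nu=y-(1-2y)q_0-q_1.\tag{6}$$
Hence $V_0$ is maximized at $\delta_{\lambda_*}$, and Theorem 1 closes the gap in (2).

**Corollary 1.** *As $n\to\infty$, $n\mathcal R_{0,n}\to V_*$.*

#### 3.1.2. Second-order asymptotics

Let $\mathrm{Ai}$ be the Airy function and $a_1=-2.338107\ldots$ its largest zero. Set
$$\kappa=c(0)=3y-1,\qquad\beta=\kappa y,\qquad h=\Big(\frac{4\beta^2}{n}\Big)^{1/3},\qquad\varepsilon=n^{-1/24},$$
and define
$$B(x)=\frac{\mathrm{Ai}'(a_1+x)}{\mathrm{Ai}(a_1+x)}\quad(x>0),\qquad\gamma(s)=\frac{h^2}{2\beta}\,B\Big(\min\big\{\max\{s/h+2\varepsilon,\ \varepsilon\},\ \varepsilon^{-2}\big\}\Big)\quad(s\in\mathbb R).$$
We estimate $s(\nu_{n,p})$ from the singletons and doubletons, and use the estimate to correct Good–Turing:
$$\hat s=y-(1-2y)\frac{M_{1,n}}{n}-\frac{2M_{2,n}}{n},\qquad\hat D_n=\frac{M_{1,n}}{n}+\gamma(\hat s).\tag{7}$$

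**Theorem 2.** *Let $C_*=|a_1|(2\beta)^{2/3}=0.8974\ldots$ As $n\to\infty$,*
$$\mathcal R_{0,n}=\frac{V_*}{n}-\frac{C_*}{n^{4/3}}+O(n^{-11/8}),$$
*and the worst-case risk of $\hat D_n$ has the same expansion.*

By Proposition 1 and (6), the worst-case risk of $\check D_{0,n}$ is $V_*/n+O(n^{-2})$. So Good–Turing is not minimax to second order. The correction in (7) is uniformly $O(n^{-5/8})$, so $\hat D_n$ also attains the local bounds of Theorem 1.

**Remark 1.** The prior that gives the lower bound is a uniform population of about $n/\lambda_*$ species, together with an unknown amount of dust. This explains the exponent. Dust of mass $a$ lowers $V_0$ by about $\kappa a$. A prior that spreads the dust mass over a range of width $a$ makes the second term in (5) of order $1/(na^2)$. The two losses balance at $a\asymp n^{-1/3}$.

### 3.2. Species with positive frequency

For $l\ge1$ the supremum in Theorem 1 is again attained at a point mass.

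**Corollary 2.** *For every $l\ge1$,*
$$\lim_{n\to\infty}n\mathcal R_{l,n}=\max_{\lambda>0}\big\{(l+1+\lambda)P_l(\lambda)-P_l(\lambda)^2\big\}.$$

For $l=1$ the limit is approximately $1.060$. We do not determine the second-order term when $l\ge1$, and we do not claim that the remainder in Theorem 2 is optimal.

## 4. Proofs

The letter $C$ denotes finite positive constants that do not depend on $n$ or $p$. We begin with an elementary estimate.

**Lemma 1.** *For fixed integers $i,j\ge0$ and all $n\ge j\vee1$,*
$$\sup_{0\le w\le1}(nw)^i\,\big|(1-w)^{n-j}-e^{-nw}\big|\le C/n.$$

*Proof.* For $w\le1/2$, both terms in the difference are at most $2^je^{-nw}$, and their logarithms differ by at most $C(w+nw^2)$. The expression is therefore at most $Cn^{-1}\{(nw)^{i+1}+(nw)^{i+2}\}e^{-nw}\le C/n$. For $w>1/2$, both terms are exponentially small in $n$. ∎

For distinct species $x,x'$, write $w=p_x+p_{x'}$. With $(n)_{[r]}$ denoting the falling factorial,
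$$\mathbb P[N_x=i,\,N_{x'}=j]=\frac{(n)_{[i+j]}}{i!\,j!}\,p_x^ip_{x'}^j(1-w)^{n-i-j}.\tag{8}$$
We shall also use the following fact. If $\lambda\varphi(\lambda)$ is bounded, then $\sum_xp_x^2\varphi(np_x)=O(1/n)$. This allows us to add the diagonal to the double sums below.

### 4.1. Proof of Proposition 1

Put $Z_x=(l+1)\mathbb 1\{N_x=l+1\}-np_x\mathbb 1\{N_x=l\}$, so that $\sum_xZ_x=n(\check D_{l,n}-D_{l,n})$. The two indicators are never both equal to one. Hence, by Lemma 1,
$$\sum_x\mathbb E[Z_x^2]=n\sum_xp_x(l+1+np_x)P_l(np_x)+O(1)=n(l+1)(q_l+q_{l+1})+O(1).$$
For $x\ne x'$ and $n\ge2l+2$, formula (8) gives
$$\mathbb E[Z_xZ_{x'}]=\frac{(n)_{[2l]}(p_xp_{x'})^{l+1}}{(l!)^2}\,(1-w)^{n-2l-2}\big\{(nw-2l)^2-(n-2l)\big\}.$$
Since $n^2p_xp_{x'}\le(nw)^2$, Lemma 1 shows that this equals
$$p_xp_{x'}\{-nP_l(np_x)P_l(np_{x'})+O(1)\},$$
uniformly in $x,x'$ and $p$. Summing over $x\ne x'$ gives $-nq_l^2+O(1)$. Adding the two contributions and dividing by $n$ completes the proof. ∎

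### 4.2. Proof of Proposition 2

Condition on $t$, and call $z_i$ the size of a species of type $i$. Given the population, the probability of $\{\Pi_n=\pi\}$ is $T^{-n}$ times a sum over the ways of assigning the blocks of $\pi$. Each singleton may be assigned to the dust, with factor $\rho$. The other blocks are assigned to distinct species, and a block of size $j$ assigned to a species of size $z$ has factor $z^j$.

Multiplying by the density $T^nu^{n-1}e^{-uT}/\Gamma(n)$ of $U$ cancels $T^{-n}$. We then average over the $k_i$, using the factorial moments
$$\mathbb E\big[(k_i)_{[r]}\,e^{-uz_ik_i}\big]=(\alpha_ie^{-uz_i})^r\exp\{-\alpha_i(1-e^{-uz_i})\}.$$
The result is
$$\frac{u^{n-1}}{\Gamma(n)}\exp\Big\{-\rho u-\sum_i\alpha_i(1-e^{-uz_i})\Big\}\prod_{j\ge1}\Big(\rho\,\mathbb 1\{j=1\}+\sum_i\alpha_iz_i^je^{-uz_i}\Big)^{M_j}.$$
Since $\sum_jjM_j=n$, this is (3).

Next, $\mathbb E[D_{l,n}\mathbb 1\{\Pi_n=\pi\}]$ is the probability that $\Pi_n=\pi$ and that observation $n+1$ joins an old block of size $l$, or opens a new block if $l=0$. Apply (3) with sample size $n+1$.

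- Enlarging one of the $M_l$ old blocks of size $l\ge1$ multiplies $F_\pi(u)$ by $(l+1)m_{l+1}(u)/(n\,m_l(u))$.
- Opening a new block multiplies $F_\pi(u)$ by $m_1(u)/n$.

Integrating over $u$ and $t$, we obtain in both cases
$$n\,\mathbb E[D_{l,n}\mid\Pi_n]=\mathbb E\big[(l+1)m_{l+1}(U)(Y_l+1)\mid\Pi_n\big].$$
Subtracting $n\check D_{l,n}=(l+1)m_{l+1}(U)(Y_{l+1}+1)$ yields (4). ∎

### 4.3. Proof of Proposition 3

We first replace the random population by a distribution on $\mathbb N$. Fix $n$ and an integer $L$. Give each species an independent uniform label in $\{1,\ldots,L\}$, and spread the dust uniformly over these labels. Call the resulting distribution $p^L$.

A sample from $p^L$ is obtained by sampling the original population and labelling the outcome, each dust observation receiving a fresh uniform label. Given the population and the unlabelled sample, the labels of the blocks of $\Pi_n$ are independent and uniform. The labelled sample is therefore conditionally independent of $D_{l,n}$ given $\Pi_n$.

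Let $D^L_{l,n}$ be the discovery probability of the labelled sample under $p^L$. As $L\to\infty$, with probability tending to one, all species and all dust observations have distinct labels. On that event $|D^L_{l,n}-D_{l,n}|\le n/L$. Also, $\nu_{n,p^L}\to\tilde\nu$ weakly, in probability.

Let $\hat D$ be any estimator, which we may take to have values in $[0,1]$. Its maximal risk over $\mathcal U$ is at least
$$\mathbb E[(\hat D-D^L_{l,n})^2]-\mathbb P[\nu_{n,p^L}\notin\mathcal U].$$
Letting $L\to\infty$ and using that $\mathcal U$ is open, we get
$$\mathcal R_{l,n}(\mathcal U)\ge\mathbb E\big[\mathrm{Var}(D_{l,n}\mid\Pi_n)\big]-\mathbb P[\tilde\nu\notin\mathcal U].$$
Since $\check D_{l,n}$ is a function of $\Pi_n$, formula (4) gives
$$\mathbb E\big[\mathrm{Var}(D_{l,n}\mid\Pi_n)\big]=\|\check D_{l,n}-D_{l,n}\|^2-n^{-2}\big\|\mathbb E[\Delta_l\mid\Pi_n]\big\|^2.$$
Finally, apply Proposition 1 to $p^L$ and let $L\to\infty$. Bounded convergence gives $n\|\check D_{l,n}-D_{l,n}\|^2\ge\mathbb E[V_l(\tilde\nu)]-C_l/n$, and (5) follows. ∎

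### 4.4. Proof of Theorem 1

The upper bound follows from Proposition 1. Measures with finite support in $(0,\infty)$ are weakly dense and $V_l$ is continuous. It is thus enough to fix such a measure $\nu\in\mathcal U$ and to prove that $\liminf_nn\mathcal R_{l,n}(\mathcal U)\ge V_l(\nu)$.

In this proof, $\eta>0$ is small and $n$ is large depending on $\eta$. Constants $C$ depend only on $l$ and $\nu$, while constants $C_\eta$ may also depend on $\eta$.

*Step 1: the prior.* Write
$$\nu^\eta=(1-\eta)\nu+\frac{\eta}{l+1}\sum_{i=1}^{l+1}\delta_{i\eta}=\sum_{i=1}^J\omega_i\delta_{z_i},$$
where $z_i=i\eta$ for $i\le l+1$ and the other $z_i$ are the support points of $\nu$. For small $\eta$, we have $\nu^\eta\in\mathcal U$.

Put $d_j=\mathbb 1\{j=l\}-\mathbb 1\{j=l+1\}$. Let $c_i=0$ for $i>l+1$, and let $c_1,\ldots,c_{l+1}$ solve
$$\sum_{i=1}^{l+1}c_iP_j(i\eta)=d_j,\qquad j=1,\ldots,l+1.\tag{9}$$
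This system reads $\sum_i(c_ie^{-i\eta})\,i^j=j!\,\eta^{-j}d_j$. The matrix $(i^j)$ is invertible and does not depend on $\eta$. So the solution exists and satisfies $|c_i|\le C\eta^{-l-1}$.

In Definition 1, take $\rho=1$ and $\alpha_i=n(\omega_i/z_i+tc_i)$. Give $t$ the density
$$g(t)=n^{1/4}\cos^2(\pi n^{1/4}t/2),\qquad|t|\le n^{-1/4},$$
for which $\|g'(t)/g(t)\|=\pi n^{1/4}$. For large $n$, every $\alpha_i$ is at least $n\omega_i/(2z_i)$. Uniformly in $t$,
$$\bar T:=\mathbb E[T\mid t]=n\{1+O(n^{-1/4})\},\qquad\mathrm{Var}(T\mid t)\le C\bar T.$$
By Poisson tail bounds, $\tilde\nu\to\nu^\eta$ in probability and $\mathbb P[\tilde\nu\notin\mathcal U]$ is exponentially small.

The variable $UT$ is gamma with shape $n$ and rate one. Hence the complement of the event $\mathcal G=\{|U-1|\le n^{-1/8}\}$ has probability smaller than any power of $1/n$.

*Step 2: fluctuations of the frequency counts.* We claim that
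$$\big\|(M_{j,n}-m_j(U))\,\mathbb 1_{\mathcal G}\big\|\le C\sqrt n\qquad\text{for all }j\ge1.\tag{10}$$
Let each species produce observations according to a Poisson process with rate equal to its size, and let the dust do so at rate $\rho$. The first $n$ arrivals form the sample, and $U$ can be taken as the time of the $n$th arrival. Let $\mathcal N(u)$ be the number of arrivals by time $u$, and $M_j(u)$ the number of species seen $j$ times by then. Put $u_t=n/\bar T$.

Given $t$, the variable $M_j(u_t)$ is Poisson with mean $m_j(u_t)\le n$. The variable $\mathcal N(u_t)$ has mean $n$ and variance $n+u_t^2\,\mathrm{Var}(T\mid t)\le Cn$. Each arrival changes $M_j(\cdot)$ by at most one, and $|m_j'(u)|\le\bar T$ for all $u$. Therefore
$$|M_{j,n}-m_j(U)|\le|\mathcal N(u_t)-n|+|M_j(u_t)-m_j(u_t)|+|\bar TU-n|.$$
Moreover, $\bar TU-n=U(\bar T-T)+(UT-n)$, and $U\le2$ on $\mathcal G$. This proves (10).

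*Step 3: comparison with the score.* Let $\dot m_j(u)=n\sum_ic_iP_j(uz_i)$ be the derivative of $m_j(u)$ in $t$. By (3), the derivative of $\log F_{\Pi_n}(U)$ in $t$ is
$$S=\sum_{j\ge1}\dot m_j(U)\,Y_j.$$
Since $g$ vanishes at the ends of its support, $\int\partial_t(F_\pi g)\,dt=0$. Hence
$$\mathbb E[S\mid\Pi_n]=-\mathbb E[g'(t)/g(t)\mid\Pi_n].\tag{11}$$
Put $\bar q=q_l(\nu^\eta)\le1$. Then
$$\Delta_l-\bar qS=\sum_{j\ge1}e_j\,(M_{j,n}-m_j(U)),\qquad e_j=\frac{(l+1)m_{l+1}(U)\,d_j-\bar q\,\dot m_j(U)}{m_j(U)}.$$

Consider first $j\le l+1$. Uniformly on $\mathcal G$, we have $m_j(U)/n\to q_{j-1}(\nu^\eta)/j>0$, and $\dot m_j(U)/n\to d_j$ by (9). Thus $e_j\to0$ uniformly on $\mathcal G$.

Consider next $j\ge l+2$, where $d_j=0$. On $\mathcal G$ we have $1/2\le U\le2$, so
$$|\dot m_j(U)|\le Cn\,\eta^{-l-1}\frac{(2(l+1)\eta)^j}{j!},\qquad m_j(U)\ge\alpha_JP_j(Uz_J)\ge\frac nC\,\frac{(z_J/2)^j}{j!}.$$
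Here $z_J$ is a support point of $\nu$ and does not depend on $\eta$. It follows that $\sum_{j\ge l+2}\sup_{\mathcal G}|e_j|\le C\eta$ for small $\eta$. By (10) and Minkowski's inequality,
$$\|(\Delta_l-\bar qS)\mathbb 1_{\mathcal G}\|\le\{C\eta+o(1)\}\sqrt n.$$

To treat $\mathcal G^c$, note that $|\dot m_j|\le C_\eta m_j$ and $\sum_jm_j(U)\le U\bar T$. Also $m_{l+1}(U)\le CU\,m_l(U)$ when $l\ge1$. These bounds give $|\Delta_l|+|S|\le C_\eta n(1+U)$. Since $T\ge1$, we have $U\le UT$, and the moments of $UT$ grow polynomially in $n$. So $\mathcal G^c$ contributes $o(1)$ to the norm.

Together with (11), this yields
$$\big\|\mathbb E[\Delta_l\mid\Pi_n]\big\|\le\|\Delta_l-\bar qS\|+\pi n^{1/4}\le\{C\eta+o(1)\}\sqrt n.$$
Proposition 3 now gives $\liminf_nn\mathcal R_{l,n}(\mathcal U)\ge V_l(\nu^\eta)-C\eta^2$. Letting $\eta\to0$ completes the proof. ∎

### 4.5. Proof of Corollary 2

For any real $v$,
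$$V_l(\nu)=\int(l+1+\lambda-2v)P_l(\lambda)\,\nu(d\lambda)+v^2-(q_l-v)^2.$$
For $v\in[0,1/2]$, the integrand is strictly log-concave on $(0,\infty)$ and vanishes at both ends. It has a unique maximizer $\lambda(v)$, which is continuous in $v$. Since $P_l\le1/e$, the map $v\mapsto P_l(\lambda(v))$ has a fixed point in $[0,1/2]$. At that fixed point the display gives $V_l(\nu)\le V_l(\delta_{\lambda(v)})$ for every $\nu$. The claim follows from Theorem 1. ∎

### 4.6. Proof of Theorem 2

We use the following standard facts [13, Chapter 9]. The Airy function satisfies $\mathrm{Ai}''(z)=z\,\mathrm{Ai}(z)$, has a simple zero at $a_1$, and is positive on $(a_1,\infty)$. As $z\to\infty$, it decays faster than exponentially, and $\mathrm{Ai}'(z)/\mathrm{Ai}(z)=-\sqrt z\,\{1+O(z^{-3/2})\}$. In particular,
$$B'(x)+B(x)^2=a_1+x.\tag{12}$$
Note also that $|a_1|h=C_*n^{-1/3}$.

#### 4.6.1. The lower bound

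Let $\xi$ have density on $(0,\infty)$ proportional to $\phi(x)^2$, where $\phi(x)=\mathrm{Ai}(a_1+x)$. Since $\phi(0)=0$, integration by parts gives $\int(\phi')^2=-\int(a_1+x)\phi^2$. Equivalently,
$$\mathbb E[\xi]+\mathbb E[B(\xi)^2]=|a_1|.\tag{13}$$
The expectations of $\xi^2$ and of $\xi^2B(\xi)^2$ are finite.

In Definition 1, take
$$J=1,\qquad z_1=\lambda_*,\qquad\alpha_1=n/\lambda_*,\qquad\rho=na,\qquad a=h\xi/\kappa.$$
The hyperparameter is now $\rho$ itself. Its density $g$ satisfies $g(0)=0$ and $g'(\rho)/g(\rho)=2\kappa B(\xi)/(nh)$. Put $\tau=|T/n-1|$, so that
$$\mathbb E[\tau^2\mid\xi]=a^2+\lambda_*/n\le Ch^2(1+\xi^2).\tag{14}$$
We bound the first two terms of (5), with $\mathcal U$ the whole space.

*The first term.* We have $\tilde\nu=a'\delta_0+(1-a')\delta_{\lambda'}$, with $a'=an/T$ and $\lambda'=\lambda_*n/T$. If $\tau\le1/2$, then $a'\le a(1+2\tau)$ and $|\lambda'-\lambda_*|\le2\tau$. In that case
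$$s(\tilde\nu)\le\kappa a+2a\tau+C\tau^2,\qquad|q_0(\tilde\nu)-y|\le2a+2\tau,$$
and (6) gives
$$V_0(\tilde\nu)\ge V_*-\kappa a-C(a^2+\tau^2).$$
This inequality also holds for $\tau>1/2$, because $V_0\ge0$. By (14),
$$\mathbb E[V_0(\tilde\nu)]\ge V_*-h\,\mathbb E[\xi]-Ch^2.\tag{15}$$

*The second term.* Here $\Delta_0=m_1(U)-M_{1,n}$, and
$$m_1(u)/u=\rho+ne^{-\lambda_*u}=n(a+e^{-\lambda_*u}).$$
Among the weights, only $m_1$ depends on $\rho$. Hence (3) gives
$$\partial_\rho\Big\{\frac{m_1(u)}{u}\,F_\pi(u)\,g(\rho)\Big\}=F_\pi(u)\,g(\rho)\Big\{1+M_1-m_1(u)+\frac{m_1(u)}{u}\,\frac{g'(\rho)}{g(\rho)}\Big\}.$$
Integrate over $\rho$ and then over $u$. The boundary terms vanish, and we obtain the exact formula
$$\mathbb E[\Delta_0\mid\Pi_n]=1+\frac{2\kappa}{h}\,\mathbb E\big[(a+e^{-\lambda_*U})B(\xi)\mid\Pi_n\big].\tag{16}$$
Treating the cases $\tau\le1/2$ and $\tau>1/2$ separately, we find
$$|e^{-\lambda_*U}-y|\le\min\{|U-1|,1\}\le2\,|UT/n-1|+2\tau.$$
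The variable $UT$ is gamma with shape $n$ and rate one, independent of the population. So (14) gives
$$\mathbb E[(a+e^{-\lambda_*U}-y)^2\mid\xi]\le Ch^2(1+\xi^2).$$
From (16) and Jensen's inequality, $\|\mathbb E[\Delta_0\mid\Pi_n]\|\le(2\beta/h)\|B(\xi)\|+C$. Since $4\beta^2/n=h^3$,
$$\frac1n\big\|\mathbb E[\Delta_0\mid\Pi_n]\big\|^2\le h\,\mathbb E[B(\xi)^2]+Ch^2.\tag{17}$$

Inserting (15) and (17) into (5), and using (13), we conclude that
$$n\mathcal R_{0,n}\ge V_*-|a_1|h-Cn^{-2/3}.\tag{18}$$

#### 4.6.2. The upper bound

Fix $p$. Write $s=s(\nu_{n,p})\ge0$ and $\mathcal E=\check D_{0,n}-D_{0,n}$. We need one lemma on the joint behaviour of $\mathcal E$ and $\hat s$, and one on the function $\gamma$.

**Lemma 2.** *Uniformly in $p$,*
$$\mathbb E[\mathcal E]=O(n^{-1}),\qquad\mathbb E[(\hat s-s)^4]=O(n^{-2}),\qquad n\,\mathbb E[\mathcal E(\hat s-s)]=\beta+O(\sqrt s+n^{-1}).$$

*Proof.* Let $Z_x$ be as in Section 4.1, with $l=0$. By Lemma 1,
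$$n\,\mathbb E[\mathcal E]=\sum_xnp_x^2(1-p_x)^{n-1}=q_1+O(n^{-1}),\qquad\mathbb E[jM_{j,n}/n]=q_{j-1}+O(n^{-1})\quad(j=1,2).\tag{19}$$
This proves the first claim and shows that $\mathbb E[\hat s]=s+O(1/n)$.

Changing one observation changes $\hat s$ by at most $6/n$. The bounded differences inequality [12] then gives $\mathbb P[|\hat s-\mathbb E\hat s|>x]\le2e^{-nx^2/18}$, which proves the second claim.

For the third claim, let $j\in\{1,2\}$. We have $Z_x\mathbb 1\{N_x=j\}=\mathbb 1\{j=1\}\mathbb 1\{N_x=1\}$. For $x\ne x'$, formula (8) gives
$$\mathbb E[Z_x\mathbb 1\{N_{x'}=j\}]=\binom nj\,p_x\,p_{x'}^j\,(1-w)^{n-j-1}(nw-j).$$
Multiply by $j/n$ and sum over all pairs of species. By Lemma 1,
$$n\,\mathbb E[\mathcal E\,jM_{j,n}/n]=q_0\mathbb 1\{j=1\}+q_1q_{j-1}+jq_0(q_j-q_{j-1})+O(n^{-1}).$$
By (19), the term $q_1q_{j-1}$ cancels in the covariance. Consequently $n\,\mathbb E[\mathcal E(\hat s-s)]=b+O(1/n)$, where
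$$b=-(1-2y)\,q_0(1+q_1-q_0)-2q_0(q_2-q_1).$$
At the profile $\delta_{\lambda_*}$ we have $(q_0,q_1,q_2)=(y,2y^2,2y^3)$, and then $b=y(3y-1)=\beta$. The functions $P_0,P_1,P_2$ are bounded and Lipschitz. By the Cauchy–Schwarz inequality and the lower bound on $c$,
$$|b-\beta|\le C\int\min\{|\lambda-\lambda_*|,1\}\,\nu_{n,p}(d\lambda)\le C\sqrt s.\qquad∎$$

**Lemma 3.** *Let $\gamma'$ be the right derivative of $\gamma$. For large $n$, all $s\ge0$ and all $s'\in\mathbb R$:*

1. $|\gamma(s')|\le Ch^2/\varepsilon$ *and* $|\gamma(s')^2-\gamma(s)^2|\le Ch^3\varepsilon^{-3}|s'-s|$;
2. $|\gamma'(s)|\,(\sqrt s+n^{-1})\le Ch^{3/2}\varepsilon^{-2}$;
3. $|\gamma(s')-\gamma(s)-\gamma'(s)(s'-s)|\le C\varepsilon^{-3}(s'-s)^2+Ch\varepsilon|s'-s|$;
4. $2\beta\gamma'(s)+n\gamma(s)^2\le s-|a_1|h+Ch\varepsilon$.

*Proof.* The function $B$ has a simple pole at $0$ and is smooth on $(0,\infty)$. As $x\to\infty$, (12) and the asymptotics of $\mathrm{Ai}'/\mathrm{Ai}$ give $B=O(\sqrt x)$, $B'=O(x^{-1/2})$ and $B''=1-2BB'=O(1)$. Hence $|B'(\varepsilon^{-2})|\le C\varepsilon$, and for $\varepsilon\le x\le\varepsilon^{-2}$,
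$$|B|\le C\varepsilon^{-1},\qquad|B'|\le C\varepsilon^{-2}(1+x)^{-1/2},\qquad|BB'|+|B''|\le C\varepsilon^{-3}.$$
These bounds give (1) and $|\gamma'(s)|\le Ch\varepsilon^{-2}(1+s/h)^{-1/2}$, from which (2) follows.

For (3), note that $\gamma$ is continuous and that $|\gamma''|\le C\varepsilon^{-3}$ away from two break points. At the upper break point, $\gamma'$ jumps by at most $Ch\varepsilon$. At the lower one, $-\varepsilon h$, it jumps by at most $Ch\varepsilon^{-2}$. The lower point lies between $s$ and $s'$ only if $|s'-s|\ge\varepsilon h$, and then $h\varepsilon^{-2}|s'-s|\le\varepsilon^{-3}(s'-s)^2$. This proves (3).

For (4), put $x=s/h+2\varepsilon$ and recall that $nh^3=4\beta^2$. If $x<\varepsilon^{-2}$, the left-hand side equals $h\{B'(x)+B(x)^2\}=h(a_1+x)$ by (12). Otherwise it equals
$$hB(\varepsilon^{-2})^2=h\{a_1+\varepsilon^{-2}-B'(\varepsilon^{-2})\}\le h(a_1+x+C\varepsilon).\qquad∎$$

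We can now bound the risk of $\hat D_n$. Write
$$n\,\mathbb E[(\hat D_n-D_{0,n})^2]=n\,\mathbb E[\mathcal E^2]+2n\,\mathbb E[\mathcal E\gamma(\hat s)]+n\,\mathbb E[\gamma(\hat s)^2].$$
By Proposition 1 and (6), the first term is at most $V_*-s+C/n$. In particular, $\|\mathcal E\|\le Cn^{-1/2}$.

For the second term, expand $\gamma(\hat s)$ around $s$ by Lemma 3(3). Lemma 2, parts (1) and (2) of Lemma 3, and the Cauchy–Schwarz inequality give
$$2n\,\mathbb E[\mathcal E\gamma(\hat s)]=2\beta\gamma'(s)+O\big(h^2\varepsilon^{-1}+h^{3/2}\varepsilon^{-2}+n^{-1/2}\varepsilon^{-3}+h\varepsilon\big).$$
For the third term, Lemma 3(1) and Lemma 2 give
$$n\,\mathbb E[\gamma(\hat s)^2]=n\gamma(s)^2+O(n^{-1/2}\varepsilon^{-3}).$$
With $\varepsilon=n^{-1/24}$, all these remainders are $O(n^{-3/8})$, uniformly in $p$. By Lemma 3(4), the terms in $s$ cancel, and
$$\sup_p\,n\,\mathbb E_p[(\hat D_n-D_{0,n})^2]\le V_*-|a_1|h+Cn^{-3/8}.$$
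Together with (18), this proves Theorem 2. ∎
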